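\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\F{\mathbb{F}}
\def\cA{\mathcal{A}}
\def\ve{\varepsilon}
\def\uk{\underline{k}}
\def\G{\Gamma}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}

\title[Growth of Hecke fields]{Polynomial growth of Hecke fields of genuine holomorphic Siegel modular forms for $GSp_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Wakatsuki and Yamauchi showed, under a conjecture on local-global compatibility, that genuine Siegel cusp forms of degree 2 have Hecke fields of unbounded degree along certain levels $\G(N)$. We remove the conjecture and the restrictions on $N$, and we give three quantitative results.
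First, the degree reaches $N^{3/4-\ve}$ at their levels, and $N^{2-\ve}$ for prime $N$ and for almost all $N$, uniformly in the weight and the character.
Second, we bound the degree from below for almost all eigenforms.
Third, in odd weight and under a mild condition on the character, we obtain $\exp(c\sqrt{\log N})$ at every large level, and a power of $N$ under GRH.
The main tool is the action of $\Aut(\C)$ on representations of $Sp_4(\Z/N\Z)$.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the theorem of Kim, Wakatsuki and Yamauchi \cite[Theorem 1.1]{KWY} on Hecke fields of genuine Siegel cusp forms of degree 2. We treat in turn the largest Hecke fields, the Hecke field of a typical form, and a further source of growth in odd weight.

First, the largest Hecke fields. Let $\uk=(k_1,k_2)$ with $k_1\ge k_2\ge3$, and let $\chi$ be a character modulo $N$ with $\chi(-1)=(-1)^{k_1+k_2}$. Let $S_{\uk}(\G(N),\chi)$ be the space of cusp forms defined in \cite[Section 2]{KWY0}. Choose a basis $HE_{\uk}(\G(N),\chi)$ of Hecke eigenforms outside $N$, and write $d_{\uk,N}(\chi)$ for its cardinality. The Hecke field of an eigenform $F$ is
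$$\Q_F=\Q(\lambda_F(p^n),\ \chi(p)\ |\ p\nmid N,\ n\ge 1).$$
The form $F$ is genuine if it is not a functorial lift from a smaller group (Definition \ref{genuine}).

In \cite{KWY} it is shown that $[\Q_F:\Q]$ is unbounded on genuine forms of a fixed weight. There $N$ is prime to $11!$ and to a fixed prime, and ${\rm ord}_\ell(N)\ge4$ for all $\ell|N$. The proof assumes Arthur's classification and a conjecture of Jorza. The rates in \cite[Theorem 1.3]{KWY} are $(\log\log N)^{1/2}$, and $(\log N)^{1/4}$ when a growing power of a fixed prime divides $N$. Sakugawa and Sugiyama \cite{SS} pointed out that the infimum in that theorem should be a supremum. They supplied the required integrality of Hecke eigenvalues, and proved the rate $(\log\log N)^{1/2}$ for non-endoscopic forms. These results come from equidistribution at an unramified prime, following Serre \cite{Se} and Shin--Templier \cite{ST}. We use the ramified primes instead. Put
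$$\Lambda(N)=\lcm\{p^{r-1}(p^2+1)\ :\ p^r\|N\},\qquad N_*=\prod_{p^r\|N}p^{r-1}.$$

\begin{thm}\label{main}
For each $\ve>0$ there is $N_0(\ve)$ such that the following holds for all $N\ge N_0(\ve)$, all $\uk$ and all $\chi$. At least $N^{-\ve}d_{\uk,N}(\chi)$ of the forms $F\in HE_{\uk}(\G(N),\chi)$, and at least one, are genuine and satisfy
$$[\Q_F:\Q]\ge\Lambda(N)^{1-\ve}.$$
\end{thm}

\begin{cor}\label{cor}
Let $\ve>0$ and let $N$ be large in terms of $\ve$. For all $\uk$ and $\chi$, the maximum of $[\Q_F:\Q]$ over genuine $F\in HE_{\uk}(\G(N),\chi)$ is at least
\begin{enumerate}
\item $N_*^{1-\ve}$, and hence $N^{3/4-\ve}$ if ${\rm ord}_\ell(N)\ge4$ for all $\ell|N$;
\item $N^{1+1/r-\ve}$ if $N=p^r$;
\item $N^{2-\ve}$ if $N$ lies outside a set of density zero depending only on $\ve$;
\item $(\log N)^{\log\log\log N}$, with no condition on $N$.
\end{enumerate}
\end{cor}

The trivial character is allowed, so the growth does not come from the values of $\chi$.

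Second, typical forms. Let $P_{\uk,N,\chi}(A)$ be the proportion of $F\in HE_{\uk}(\G(N),\chi)$ with $[\Q_F:\Q]\le A$.

\begin{thm}\label{typical}
Let $\ve>0$. The following hold for large $N$, uniformly in $\uk$ and $\chi$.
\begin{enumerate}
\item $P_{\uk,N,\chi}(A)\ll_\ve AN_*^{-1+\ve}$ for all $A\ge1$.
\item $P_{\uk,N,\chi}((\log N)^{\log\log\log N})\to0$ as $N\to\infty$.
\item $P_{\uk,N,\chi}(N^{1-\ve})<\ve$ for all $N$ outside a set of density zero.
\end{enumerate}
\end{thm}

Thus at the levels of \cite[Theorem 1.1]{KWY} almost every eigenform has degree at least $N^{3/4-\ve}$.

Third, odd weight. Write $\chi=\prod_p\chi_p$. The condition on $\chi$ below holds, for example, if its conductor is at most $N^{1/2}$.

\begin{thm}\label{odd}
Let $k_1+k_2$ be odd. Suppose that the product of the primes $p$ with $\chi_p(-1)=-1$ is at most $N^{1/2}$.
\begin{enumerate}
\item There are absolute constants $c,N_0>0$ such that, for $N\ge N_0$, some genuine $F\in HE_{\uk}(\G(N),\chi)$ has $[\Q_F:\Q]\ge\exp(c\sqrt{\log N})$.
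\item Assume GRH for Rankin--Selberg $L$-functions on $GL_4\times GL_4$ over $\Q$. For $N\ge N_0(\uk)$, some genuine $F\in HE_{\uk}(\G(N),\chi)$ has $[\Q_F:\Q]\ge N^{1/(100(k_1+k_2))}$.
\end{enumerate}
\end{thm}

One would like an unconditional bound $N^\delta$ at every level. We do not reach it when $\Lambda(N)=N^{o(1)}$. We also prove no growth in the weight at a fixed level.

It is well known that ramification forces cyclotomic subfields in Hecke fields. See Brumer \cite{Bru} and Martin \cite{Ma} for elliptic modular forms, and \cite{ST} for a qualitative form in higher rank. Binder \cite{Bi} used local fields of rationality to dispense with the auxiliary prime for $GL_2$. The square roots in Section \ref{oddsec} are analogues of those in the classical relation $a_p^2=\chi(p)p^{k-2}$ at a Steinberg prime. Our local invariants follow the ideas of Howe \cite{Ho} and Moy--Prasad \cite{MP}, and counting forms by local type follows Weinstein \cite{We}.

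We use Arthur's classification for $GSp_4$ as proved by Gee and Ta\"ibi \cite{GeT}. The inputs which were outstanding when \cite{GeT} appeared are supplied in the preprints \cite{AGIKMS} and \cite{HD}. Jorza's conjecture is not used. Unless we say otherwise, implied constants depend at most on $\ve$.

\section{Representations of $Sp_4(\Z/N\Z)$}\label{local}

In this section we attach an integer $n(\sigma)$ to each irreducible representation $\sigma$ of $G_N:=Sp_4(\Z/N\Z)$, and we study its distribution. Put $G=GSp_4$, with center $Z$, and let $K(N)\subset G(\widehat\Z)$ be the principal congruence subgroup.

\subsection{The measure attached to $\chi$}
Let $H_N\subset G_N$ be the group of matrices $\diag(a,a,a^{-1},a^{-1})$. For a $G_N$-module $V$, let $V[\chi]$ be the subspace on which $H_N$ acts by $\chi(a)$. Then $S_{\uk}(\G(N),\chi)=S_{\uk}(\G(N))[\chi]$. By Frobenius reciprocity,
$$\mu(\sigma)=\frac{\varphi(N)}{|G_N|}\dim\sigma\cdot\dim\sigma[\chi]$$
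is a probability measure on the irreducible representations of $G_N$. It is the product of the corresponding measures for $p^r\|N$.

\begin{lem}\label{second}
We have $\sum_\sigma(\dim\sigma[\chi])^2\ll N^{8+\ve}$.
\end{lem}
\begin{proof}
It suffices to prove the bound $O(p^{8r})$ for $N=p^r$. By orthogonality the sum is at most $|H_N|^{-2}\sum|C(t)|$. Here $(t,t')$ runs over the pairs in $H_N$ which are conjugate in $G_N$, and $C(t)$ is the centralizer. Let $j\le r$ be maximal such that $t$ is scalar modulo $p^j$. There are $O(p^{2r-2j})$ pairs with a given $j$. The off-diagonal blocks of an element of $C(t)$ vanish modulo $p^{r-j}$, so $|C(t)|\le p^{4r+6j}$. Summing over $j$ gives the claim.
\end{proof}

Until further notice $N=p^r$. Put $K=Sp_4(\Z_p)$ and $K_i=\ker(K\to G_{p^i})$. We say that $g\in G(\Q_p)$ intertwines $\sigma$ with $\sigma'$ if $k\mapsto\sigma(k)$ and $k\mapsto\sigma'(gkg^{-1})$ have a common constituent on $K\cap g^{-1}Kg$. In this section $\pi$ denotes an irreducible admissible representation of $G(\Q_p)$. Any two $K$-constituents of $\pi^{K(p^r)}$ are intertwined by some $g$.

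Fix a large absolute constant $B$. If $p^r\le B$ we put $n(\sigma)=1$. In this case $\dim\pi^{K(p^r)}\ll1$ by Bernstein's uniform admissibility theorem \cite{Be}. In the next three subsections $p^r>B$.

\subsection{Level $p$}\label{tame}
Each $\sigma$ occurs in a Deligne--Lusztig character $R_T(\theta)$, and it determines the geometric conjugacy class of $(T,\theta)$ \cite{DL}. This class is a Weyl group orbit in $(\Q/\Z)^2$. Let $n(\sigma)$ be the order of its elements, which is the order of $\theta$.

\begin{lem}\label{tameinv}
All constituents of $\pi^{K(p)}$ have the same geometric conjugacy class. Moreover $\dim\pi^{K(p)}\ll p^4$.
\end{lem}
\begin{proof}
Let $g$ intertwine $\sigma$ with $\sigma'$. Conjugation by $G(\Z_p)$ preserves geometric classes. So by the Cartan decomposition we may assume that $g$ is diagonal with entries in $p^{\Z}$. It determines opposite parabolic subgroups $MU$ and $MU^-$ of $Sp_4(\F_p)$. The reductions of the pairs $(k,gkg^{-1})$ are all the pairs $(mu,mu^-)$. Hence $\sigma^U$ and $\sigma'^{U^-}$ share an irreducible $M$-constituent. Harish-Chandra induction preserves geometric classes, which proves the first claim.

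If $\pi^{K(p)}\neq0$, then $\pi^{K(p)}$ embeds in the Harish-Chandra induction of an irreducible cuspidal representation of a Levi subgroup of $G(\F_p)$ \cite[Section 6]{MP}. Such an induction has dimension $O(p^4)$.
\end{proof}

\subsection{Higher level}
Let $r\ge2$. Put $h=1$ if $p\ge5$ and $h=3$ if $p\le3$, and put $s=r-h$. Let $\mathfrak g=\mathfrak{sp}_4(\Z_p)$. Its dual lattice $L$ for $\langle X,Y\rangle=\frac12\tr(XY)$ consists of the matrices
$$X=\begin{pmatrix}X_1&X_2\\X_3&-{}^tX_1\end{pmatrix}\in\mathfrak g$$
such that $X_2$ and $X_3$ have diagonal entries in $2\Z_p$. The characteristic polynomial of $X$ is $t^4-ut^2+v$, where $u=\tr(X_1^2)+\tr(X_2X_3)$ and $v=\det X$.

Let $\mathbf e$ be a character of $\Q_p$ with kernel $\Z_p$. The orbit method for uniform pro-$p$ groups (\cite{Ho}, \cite[Section 2]{JZ}) and Clifford's theorem attach to $\sigma$ a $K$-orbit $\Omega_\sigma\subset L/p^sL$ such that
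\begin{equation}\label{kirillov}
\tr\sigma(\exp Y)=\frac{\dim\sigma}{|\Omega_\sigma|}\sum_{X\in\Omega_\sigma}\mathbf e(p^{-r}\langle X,Y\rangle)\qquad(Y\in p^h\mathfrak g).
\end{equation}
For $p\ge5$ the irreducible representations of $K_1/K_r$ correspond bijectively and $K$-equivariantly to the $K_1$-orbits in $L/p^sL$. Let $c(\sigma)\in(\Z/p^s\Z)^2$ be the value of $(u,v)$ on $\Omega_\sigma$.

\begin{lem}\label{wildinv}
If $g$ intertwines $\sigma$ with $\sigma'$, then there is $X\in L$ above $\Omega_\sigma$ such that $gXg^{-1}$ lies in $L$, above $\Omega_{\sigma'}$. In particular $c(\sigma)=c(\sigma')$.
\end{lem}
\begin{proof}
Put $\mathfrak l=p^h(\mathfrak g\cap g^{-1}\mathfrak gg)$, so that $\exp\mathfrak l=K_h\cap g^{-1}K_hg$. The two characters have non-zero inner product on this group, and $\exp$ preserves Haar measure. By (\ref{kirillov}) there are $X,X'\in L$ above $\Omega_\sigma,\Omega_{\sigma'}$ with $\langle X-g^{-1}X'g,\mathfrak l\rangle\subset p^r\Z_p$. This means that $X-g^{-1}X'g\in p^sL+g^{-1}p^sLg$. Now adjust $X$ and $X'$ modulo $p^sL$.
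\end{proof}

\begin{lem}\label{hyperplane}
There is $b\in\Z/p^s\Z$, depending on $\chi$, such that for every $K$-stable set $S\subset L/p^sL$,
$$\mu\{\sigma:\Omega_\sigma\subset S\}=p^{-9s}|\{X\in S:\tr X_1=b\}|.$$
Moreover $(\dim\sigma)^2\le[K:K_h]\,|\Omega_\sigma|$.
\end{lem}
\begin{proof}
Define a class function on $G_N$, supported on $K_h/K_r$, by
$$f_S(\exp Y)=p^{-10s}\sum_{X\in S}\mathbf e(-p^{-r}\langle X,Y\rangle).$$
By (\ref{kirillov}) it acts on $\sigma$ as $1$ if $\Omega_\sigma\subset S$, and as $0$ otherwise. Taking its trace on $\Ind_{H_N}^{G_N}\chi$, we see that the measure in question is $\sum_{t\in H_N}f_S(t)\chi(t)$. Put $Y_0=\diag(1,1,-1,-1)$, so that $\langle X,Y_0\rangle=\tr X_1$. Choose $b$ with $\chi(\exp y)=\mathbf e(p^{-r}by)$ for $y\in p^h\Z_p$. Summing over $t=\exp(yY_0)$ gives the formula. The inequality follows by taking the trace of $f_{\Omega_\sigma}$ on the regular representation.
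\end{proof}

\subsection{Elliptic representations}\label{ellsec}
Let $r\ge2$. For odd $p$, we call $X\in L$ \emph{elliptic} if its characteristic polynomial is irreducible modulo $p$. For $p=2$, we call $X$ elliptic if its characteristic polynomial is congruent modulo $2^{c_1}$ to
$$t^4-8\qquad\text{or}\qquad t^4+t^2-3.$$
Both are irreducible over $\Q_2$; for the second, note that $13$ and $-3$ are not squares. We fix $c_1\ge4$ so large that the congruence preserves irreducibility and the valuation of the discriminant. We take $B$ so large that $s\ge c_1$ when $p=2$. We call $\sigma$ elliptic if the elements of $\Omega_\sigma$ are.

\begin{lem}\label{elliptic}
Suppose that $\pi^{K(p^r)}$ contains an elliptic $\sigma$. Then $\dim\pi^{K(p^r)}\ll p^{4r+1}$. If $p$ is odd, $\pi^{K(p^r)}$ has at most two $K$-constituents. If $p=2$, then for a given $\sigma$ there are $O(1)$ possibilities for $\pi$ up to twist.
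\end{lem}
\begin{proof}
Let $g$ intertwine $\sigma$ with some $\sigma'$, and take $X$ as in Lemma \ref{wildinv}. Then $\Q_p[X]$ is a quartic field, and the lattices $\Z_p^4$ and $g^{-1}\Z_p^4$ are both stable under $\Z_p[X]$. If $p$ is odd, this ring is the ring of integers of an unramified field. The lattices are then proportional, so $g\in Z(\Q_p)G(\Z_p)$. If $p=2$, the ring has bounded index in the maximal order, so $g$ lies in a fixed compact set modulo the center. Thus $g$ lies in one of $O(1)$ cosets $g_iZ(\Q_p)K$, and in one of two if $p$ is odd.

Fix a copy $W$ of $\sigma$ in $\pi^{K(p^r)}$. This space is spanned by the projections of the spaces $\pi(g)W$, and only the above $g$ give a non-zero projection. Hence $\dim\pi^{K(p^r)}\ll\dim\sigma$, and the claim for odd $p$ follows. The stabilizer of $X$ contains the norm one units of $\Z_p[X]$ for the involution $X\mapsto-X$. They have $\gg p^{2s}$ classes modulo $p^s$, so $|\Omega_\sigma|\ll p^{8s}$. By Lemma \ref{hyperplane}, $\dim\sigma\ll p^{5h+4s}\ll p^{4r+1}$.

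Let $p=2$. The Hecke algebra of $(Sp_4(\Q_2),\sigma)$ is supported on $O(1)$ double cosets $KgK$. Each contributes dimension at most $[K:K\cap g^{-1}Kg]=O(1)$. So $O(1)$ irreducible representations of $Sp_4(\Q_2)$ contain $\sigma$. Each of them determines $\pi$ up to twist.
\end{proof}

Let $\sigma$ be elliptic and $p\ge5$. An element $X\in\Omega_\sigma$ gives a character of $K_{r-1}/K_r$. Its stabilizer $J\subset K$ contains $K_1$, and $J/K_1$ is cyclic of order $p^2+1$. By Clifford theory $\sigma=\Ind_J^K\tau$ for a unique irreducible $\tau$ above this character. The stabilizer of $X$ surjects onto $J/K_1$, so $J$ fixes the $K_1$-orbit of $X$. Since $J/K_1$ is cyclic, $\tau|_{K_1}$ is irreducible, and $\dim\tau$ is a power of $p$. Let $\theta_\sigma$ be the prime-to-$p$ part of $\det\tau$. It is a character of $J/K_1$.

For $r\ge2$ we define $n(\sigma)$ to be the additive order of $c(\sigma)$, multiplied by the order of $\theta_\sigma$ when $\sigma$ is elliptic and $p\ge5$.

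\subsection{Galois conjugation and the size of $n(\sigma)$}
For $\gamma\in\Aut(\C)$, let $a_\gamma\in\widehat\Z^\times$ describe its action on roots of unity.

\begin{prop}\label{galois}
If $\sigma\subset\pi^{K(p^r)}$ and ${}^\gamma\pi\simeq\pi$, then $a_\gamma^4\equiv1\pmod{n(\sigma)}$.
\end{prop}
\begin{proof}
We may assume $p^r>B$. Put $a=a_\gamma$, and note that ${}^\gamma\sigma$ also occurs in $\pi^{K(p^r)}$.

Let $r=1$, and let $x\in(\Q/\Z)^2$ represent the class of $\sigma$. Since ${}^\gamma R_T(\theta)=R_T(\theta^a)$, Lemma \ref{tameinv} gives $ax=wx$ for some $w$ in the Weyl group. As $w^4=1$, we get $a^4x=x$.

Let $r\ge2$. By (\ref{kirillov}) the orbit of ${}^\gamma\sigma$ is $a\Omega_\sigma$. Lemma \ref{wildinv} gives $(a^2u,a^4v)=(u,v)$, so $a^4\equiv1$ modulo the order of $c(\sigma)$. If $\sigma$ is elliptic and $p\ge5$, this order is $p^{r-1}$, so $\gamma^4$ fixes the $p$-th roots of unity. It also fixes $\sigma$, because there are at most two constituents. Therefore it fixes $\tau$ and $\theta_\sigma$.
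\end{proof}

We call $\sigma$ \emph{allowed} if $p^r\le B$, or $r=1$, or $\sigma$ is elliptic. We call it \emph{good} if it is allowed and $p^{r-1}(p^2+1)$ divides $c_0n(\sigma)$. Here $c_0$ is a fixed, sufficiently divisible integer.

\begin{prop}\label{measure}
We have $\mu\{\sigma\text{ allowed}\}\gg1$ and $\mu\{\sigma\text{ good}\}\gg p^{-\ve}$. Moreover,
\begin{align}
\mu\{\sigma:n(\sigma)\text{ divides }m\}&\ll\max_{f\in\{p-1,\,p+1,\,p^2+1\}}\frac{\gcd(m,f)}f&&(r=1),\label{m1}\\
\mu\{\sigma:{\rm ord}_p\,n(\sigma)\le j\}&\ll rp^{j-r+1}&&(r\ge2).\label{m2}
\end{align}
\end{prop}
\begin{proof}
Everything is trivial if $p^r\le B$. Let $r=1$. A non-central $t\in H_p$ has centralizer $GL_2(\F_p)$, so $|\tr\sigma(t)|\le p^2$. Since $\dim\sigma\ll p^4$, we get $\dim\sigma[\chi]\ll p^3$ and $\mu(\sigma)\ll p^{-2}$. Each $R_T(\theta)$ has at most $8$ constituents. Writing $C_n$ for a cyclic group of order $n$, the five groups $T(\F_p)$ are
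$$C_{p-1}^2,\quad C_{p+1}^2,\quad C_{p-1}\times C_{p+1},\quad C_{p^2-1},\quad C_{p^2+1}.$$
Counting their characters of order dividing $m$ gives (\ref{m1}).

Take the last torus. There are $\varphi(p^2+1)$ characters $\theta$ of order divisible by the odd number $(p^2+1)/2$ with $\theta(-1)=\chi(-1)$. In sets of four they give good irreducible representations $\sigma=\pm R_T(\theta)$ of dimension $(p^2-1)^2$. These characters vanish on $H_p\setminus\{\pm1\}$, so $\dim\sigma[\chi]=2\dim\sigma/(p-1)$. Their total measure is $\gg\varphi(p^2+1)/p^2\gg p^{-\ve}$.

Let $r\ge2$. If ${\rm ord}_p\,n(\sigma)\le j\le s$, then $p^{s-j}$ divides $u$. The off-diagonal entries $x,y$ of $X_2,X_3$ enter $u$ only through the term $2xy$. A congruence $xy\equiv z\pmod{p^i}$ has at most $(i+1)p^i$ solutions. So Lemma \ref{hyperplane} gives (\ref{m2}).

Conjugation by $\left(\begin{smallmatrix}1&Y\\0&1\end{smallmatrix}\right)\in K$ adds $\tr(YX_3)$ to $\tr X_1$. If $p$ is odd and $X$ is elliptic, then $X_3\not\equiv0\pmod p$. Hence $\tr X_1$ is equidistributed on the elliptic set. By Lemma \ref{hyperplane}, $\mu\{\sigma\text{ elliptic}\}$ is then the proportion of elliptic elements in $\mathfrak{sp}_4(\F_p)$, namely
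$$p^{-10}|G_p|\frac{p^2-1}{4(p^2+1)}\gg1.$$
If $p=2$, our two polynomials are realized by $X_3=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$$(X_1,X_2)=\left(0,\ \diag(2,4)\right),\qquad(X_1,X_2)=\left(\diag(1,0),\ \left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)\right).$$
Every $b\in\Z_2$ equals $\tr X_1$ for a conjugate $X$ of one of these. All elements of $X+2^{c_1}L$ are elliptic, so the measure is at least $2^{-9c_1}$.

For $p\le3$ every elliptic $\sigma$ is good. Let $p\ge5$, and twist $\tau$ by a character $\alpha$ of $J/\{\pm1\}K_1$. This multiplies $\theta_\sigma$ by $\alpha^{\dim\tau}$. It preserves $\mu(\sigma)$ by Mackey's formula, since $H_N$ meets each conjugate of $J$ inside $\{\pm1\}K_1$. As $\alpha$ varies, the odd part of $\theta_\sigma$ runs once through a cyclic group of order $m=(p^2+1)/2$. So at least a proportion $\varphi(m)/m\gg p^{-\ve}$ of the elliptic measure is good.
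\end{proof}

We return to general $N$. For $\sigma=\bigotimes_p\sigma_p$ we put $n(\sigma)=\lcm_p n(\sigma_p)$. We call $\sigma$ allowed (resp.\ good) if every $\sigma_p$ is. Proposition \ref{measure} gives
\begin{equation}\label{global}
\mu\{\sigma\text{ allowed}\}\gg N_*^{-\ve},\qquad\mu\{\sigma\text{ good}\}\gg N^{-\ve}.
\end{equation}

\section{Genuine forms}

\subsection{Cohomology and Hecke fields}
Let $\xi$ be the algebraic representation of $G$ with highest weight $(k_1-3,k_2-3)$ and central character $z^{k_1+k_2-6}$. With $(l_1,l_2)=(k_1-1,k_2-2)$, put
$$D=\dim\xi=\tfrac16l_1l_2(l_1^2-l_2^2),\qquad d_0=D|G_N|/\varphi(N).$$
Let $\cA$ be the set of irreducible representations of $G(\A_f)$ in the inner cohomology of the tower of Siegel threefolds with coefficients in $\xi$. Inner cohomology is defined over $\Q$. It contains the cuspidal cohomology, and it is a subquotient of the cohomology of the discrete spectrum (see \cite{Ta}). Thus $\cA$ is stable under $\Aut(\C)$, and also under twists by Dirichlet characters. The central character of $\pi\in\cA$ is $\omega|\cdot|^{\pm(k_1+k_2-6)}$ with $\omega$ of finite order; the sign is a matter of convention.

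We use the following parts of the classification \cite{GeT}. See \cite{GT} for the $L$-packets, and \cite{Sch}, \cite[Section 3]{GeT} for the non-tempered packets.
\begin{enumerate}
\item[(a)] Each $\pi\in\cA$ has a parameter $\psi=\boxplus_i\Pi_i[d_i]$. Here $\Pi_i\simeq\Pi_i^\vee\otimes\omega$ is unitary cuspidal on $GL_{n_i}$, and $\sum n_id_i=4$. The pair $(\psi,\omega)$ depends only on the near equivalence class of $\pi$. For each $p$ it determines a packet of at most two representations, which contains $\pi_p$. The $L$-parameter of $\pi_p$ agrees with $\psi_p$ on the inertia group $I_p$. The discrete spectrum has multiplicity one, so $\pi$ occurs $O(1)$ times in inner cohomology.
\item[(b)] Suppose that $\psi=\Pi$ is cuspidal on $GL_4$. Then the local packets are $L$-packets. The discrete representations with finite part $\pi$ are cuspidal and there are two of them, with the holomorphic and the large discrete series at infinity. So $\pi$ occurs four times in inner cohomology, always in degree $3$, and once in the holomorphic cusp forms.
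\end{enumerate}
By \cite[Theorem 3.13]{Cl} and strong multiplicity one, the parameter of ${}^\gamma\pi$ is obtained by conjugating the $\Pi_i$ in their algebraic normalization. Its restriction to $I_p$ is ${}^\gamma(\psi_p|_{I_p})$.

An eigenform $F$ generates a sum of nearly equivalent members of $\cA$. We say that $F$ belongs to every $\pi\in\cA$ in this near equivalence class. The central character of such a $\pi$ and its unramified components at primes $p\nmid N$ are fixed by $\Aut(\C/\Q_F)$.

\begin{Def}\label{genuine}
We call $\pi\in\cA$, and any $F$ belonging to it, genuine if $\psi=\Pi$ is cuspidal on $GL_4$, has no quadratic self-twist, and is not a twist of a symmetric cube lift.
\end{Def}

Such an $F$ is genuine in the sense of \cite{KWY}. Indeed, CAP forms and endoscopic lifts have non-cuspidal parameters. An automorphic induction has a quadratic self-twist. So does a cuspidal Asai lift which descends to $GSp_4$, since it is of both orthogonal and symplectic type.

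Classical forms correspond to $K(N)$-fixed vectors which are also fixed by the matrices $\diag(1,1,a,a)$, $a\in\widehat\Z^\times$. These matrices commute with $H_N$, and each of their eigenvectors in $\pi^{K(N)}$ becomes fixed after exactly one twist by a character modulo $N$. Let $\mathcal S\subset\cA$ be a set of genuine representations which is stable under these twists and under near equivalence. It follows from (b) that
\begin{equation}\label{dictionary}
|\{F\in HE_{\uk}(\G(N),\chi)\text{ belonging to }\mathcal S\}|=\frac1{\varphi(N)}\sum_{\pi\in\mathcal S}\dim\pi^{K(N)}[\chi].
\end{equation}
These twists do not change the $G_N$-module $\pi^{K(N)}$.

\begin{prop}\label{degree}
If $F$ belongs to $\pi$ and $\sigma\subset\pi^{K(N)}$, then $[\Q_F:\Q]\gg n(\sigma)^{1-\ve}$.
\end{prop}
\begin{proof}
For $\gamma\in\Aut(\C/\Q_F)$, the representation ${}^\gamma\pi\in\cA$ is nearly equivalent to $\pi$. By (a), the orbit of $\pi_p$ under this group has at most two elements. So $\gamma^2$ fixes every $\pi_p$, and Proposition \ref{galois} gives $a_\gamma^8\equiv1$ modulo $n=n(\sigma)$. This congruence has $O(n^\ve)$ solutions. Hence $[\Q_F\cap\Q(\zeta_n):\Q]\gg\varphi(n)n^{-\ve}$.
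\end{proof}

\subsection{Ramification of parameters}
Let $\cA(N)$ be the set of $\pi\in\cA$ such that $\pi^{K(N)}$ contains an allowed $\sigma$. By Section \ref{local}, and since $4r+1\le9r/2$ for $r\ge2$,
\begin{equation}\label{fixed}
\dim\pi^{K(N)}\ll N^{9/2+\ve}\qquad(\pi\in\cA(N)).
\end{equation}

\begin{lem}\label{slopes}
There is an absolute constant $c_2$ with the following property. Put $Q=2^{c_2}N$. For $\pi\in\cA(N)$, the parameter $\psi$ is unramified outside $N$, and for $p|N$ the slopes of $\psi_p|_{I_p}$ are at most ${\rm ord}_p(Q)-1$.
\end{lem}
\begin{proof}
Let $p^r\|N$. Then $\pi_p$ has depth at most $r-1$. For odd $p$ the local Langlands correspondence for $GSp_4$ preserves depth \cite{Ga}, and the claim follows from (a). If $p=2$ and $2^r\le B$, only finitely many Bernstein components occur, hence finitely many $\psi_2|_{I_2}$.

Let $p=2$ and $2^r>B$, so that $\sigma_2$ is elliptic. Let $m\ll2^r$ be the exponent of $G(\Z/2^r\Z)$. For $\gamma\in\Aut(\C/\Q(\zeta_m))$, the representation ${}^\gamma\pi_2$ contains $\sigma_2$, and its central character agrees with that of $\pi_2$ on $\Z_2^\times$. By Lemma \ref{elliptic} there are $O(1)$ possibilities for ${}^\gamma\pi_2$ up to unramified twist, hence for ${}^\gamma(\psi_2|_{I_2})$. So the eigenvalues of elements of $\psi_2(I_2)$ are roots of unity of degree $O(2^r)$. The $2$-parts of their orders are therefore $O(2^r)$.

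By Jordan's theorem, $\psi_2$ becomes a sum of characters on the Weil group of an extension $E/\Q_2$ of bounded degree. These characters are trivial on $1+2^{r+O(1)}\mathcal O_E$. There are finitely many such $E$, so the slopes over $\Q_2$ are at most $r+O(1)$.
\end{proof}

In particular the conductor of $\Pi_i$ divides $Q^{n_i}$.

\subsection{Lifts from smaller groups}
We need the trivial bound for $GL_2$. Let $E$ be $\Q$ or a quadratic field, with discriminant $d_E$. Consider the cuspidal representations of $GL_2(\A_E)$ with a given central character and conductor dividing $\mathfrak n$, which up to twist are cohomological for a given coefficient module $W$. Their number is
\begin{equation}\label{gl2}
\ll\dim W\cdot(|d_E|^{3/2}\,{\rm N}\mathfrak n)^{1+\ve}.
\end{equation}
Indeed, they contribute to the cohomology of a local system of rank $\dim W$ on the adelic quotient for $PGL_2/E$ of level $\G_0(\mathfrak n)$. The second factor in (\ref{gl2}) bounds the volume of this quotient. Imposing full level $5$ gives a cover of bounded degree by non-compact arithmetic manifolds. Such a manifold is homotopy equivalent to a complex whose number of cells is bounded linearly by the volume \cite{Ge}.

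\begin{prop}\label{lifts}
The number of non-genuine $\pi\in\cA(N)$ is $O(\varphi(N)DN^{5+\ve})$.
\end{prop}
\begin{proof}
There are at most $\varphi(N)$ characters $\omega$, and each $(\psi,\omega)$ accounts for $O(N^\ve)$ members of $\cA(N)$. We fix $\omega$ and count the parameters $\psi$. Their infinitesimal character is $\{\pm\frac{l_1+l_2}2,\pm\frac{l_1-l_2}2\}$, which is regular. So each representation of $GL_2$ below is cohomological up to twist, with $O(1)$ possibilities at infinity. Note that $l_1^2\ll D$.

\emph{CAP forms and endoscopic lifts.} If $\psi$ is not cuspidal, then every $n_i\le2$, and at most two of them equal $2$. Since $\omega_{\Pi_i}^2=\omega^{n_i}$, there are $O(N^\ve)$ choices of central characters. By (\ref{gl2}) there are $O(l_1^2Q^{4+\ve})$ parameters.

\emph{Symmetric cube lifts.} A twist of a symmetric cube lift can be written as $\Pi=\Sym^3\rho\otimes\omega_\rho^{-1}$ with $\rho$ cuspidal on $GL_2$. Then $\omega_\rho^2=\omega^2$. The lift is compatible with local parameters at all places \cite{KS}, and $\Sym^3\otimes\det^{-1}$ is faithful. Hence the conductor of $\rho$ divides $Q^2$, and there are $O(l_1Q^{2+\ve})$ parameters.

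\emph{Automorphic induction.} If $\Pi$ has a quadratic self-twist, it is induced from a cuspidal $\rho$ on $GL_2(\A_E)$ with $E$ real or imaginary quadratic \cite{AC}. If $\mathfrak n$ is the conductor of $\rho$, then $d_E^2{\rm N}\mathfrak n$ divides $Q^4$. So there are $O(N^\ve)$ pairs $(E,\mathfrak n)$. The character $\omega_\rho$ restricts to $\omega^2$ on $\A^\times$, and its conductor divides $Q\mathcal O_E$ by Lemma \ref{slopes}. The number of choices for it is
$$\ll|{\rm Pic}(\Z+Q\mathcal O_E)|\ll(|d_E|^{1/2}Q)^{1+\ve}.$$
Here $\dim W\le l_1^2$. By (\ref{gl2}), each pair $(E,\mathfrak n)$ gives
$$\ll l_1^2(d_E^2\,{\rm N}\mathfrak n\cdot Q)^{1+\ve}\ll DN^{5+5\ve}$$
parameters.
\end{proof}

\subsection{Distribution of types among genuine forms}
For a function $w$ on the irreducible representations of $G_N$, and a $G_N$-module $V$, put
$$w(V)=\sum_\sigma w(\sigma)\,[V:\sigma]\,\dim\sigma[\chi].$$

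\begin{thm}\label{count}
Suppose that $|w|\le1$ and that $w$ is supported on allowed representations. Then
$$\frac1{\varphi(N)}\sum_{\pi\ {\rm genuine}}w(\pi^{K(N)})=d_0\left(\frac1{2880}\int w\,d\mu+O(N^{-1/4+\ve})\right).$$
\end{thm}
\begin{proof}
Only allowed $\sigma$ with $\sigma(-1)=(-1)^{k_1+k_2}$ contribute. Let $\|\cdot\|$ be the $\ell^2$-norm on the set of these $\sigma$. Put
$$g(\sigma)=\frac1{\varphi(N)}\sum_{\pi\ {\rm genuine}}[\pi^{K(N)}:\sigma].$$
By Lemma \ref{second} and the Cauchy--Schwarz inequality, it suffices to show that
\begin{equation}\label{l2}
\|4g(\sigma)-D\dim\sigma/720\|\ll DN^{19/4+\ve}.
\end{equation}

Put $\G=Sp_4(\Z)$. The cohomology $H^i$ of the Siegel threefold of level $K(N)$ is $\Ind_{G_N}^{G(\Z/N\Z)}H^i(\G(N),\xi)$. Hence $m_i(\sigma):=[H^i:\sigma]/\varphi(N)$ is the average of $\dim H^i(\G,\xi\otimes\sigma'^\vee)$ over the $G(\Z/N\Z)$-conjugates $\sigma'$ of $\sigma$. Such averaging does not increase the $\ell^2$-norm over all $\sigma$. A fixed resolution of $\Z$ by finitely generated free $\Z[\G]$-modules gives
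\begin{equation}\label{trivial}
\dim H^i(\G,\xi\otimes\sigma^\vee)\ll D\dim\sigma.
\end{equation}

For a finite-dimensional $\G$-module $V$ we have \cite{Bro}, \cite{Hor}
$$\sum_i(-1)^i\dim H^i(\G,V)=\sum_{\delta}e(C_\G(\delta))\tr(\delta^{-1}|V).$$
Here $\delta$ runs over the finitely many torsion conjugacy classes, and $e$ is the orbifold Euler characteristic. For $\delta=\pm1$ the coefficient is $e(\G)=\zeta(-1)\zeta(-3)=-1/1440$. Any other $\delta$ is semisimple with centralizer of dimension at most $6$, so $\sum_\sigma|\tr\sigma(\delta)|^2=|C_{G_N}(\delta)|\ll N^{6+\ve}$. Therefore
$$\Big\|\sum_i(-1)^{i+1}m_i(\sigma)-D\dim\sigma/720\Big\|\ll DN^{3+\ve}.$$
By (b), the genuine part of inner cohomology contributes exactly $4g(\sigma)$ to the alternating sum. Two other parts remain.

The quotient of $H^i$ by inner cohomology embeds in the cohomology of the Borel--Serre boundary. The multiplicities there are bounded in terms of $\dim H^*(\G\cap P,\xi\otimes\sigma^\vee)$ for the three standard proper parabolic subgroups $P$. Let $U$ be the group of integral points of the unipotent radical of $P$. It is nilpotent and acts unipotently on $\xi$, so only the $U$-invariants of $\sigma^\vee$ contribute. The dimension is thus $O(D\dim\sigma^U)$. The image of $U$ in $G_N$ has order at least $N^3$, so
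$$\sum_\sigma(\dim\sigma^U)^2\le\sum_\sigma\dim\sigma\dim\sigma^U\le N^7.$$
This part has norm $O(DN^{7/2})$.

Let $y(\sigma)$ be the contribution of non-genuine inner cohomology to $\sum_im_i(\sigma)$. By (a), (\ref{fixed}) and Proposition \ref{lifts},
$$\sum_{\sigma\ {\rm allowed}}y(\sigma)\dim\sigma\ll DN^{19/2+\ve}.$$
Also $y(\sigma)\ll D\dim\sigma$ by (\ref{trivial}). Hence $\|y\|^2\ll D^2N^{19/2+\ve}$, and (\ref{l2}) follows.
\end{proof}

Since $S_{\uk}(\G(N))$ embeds in $H^3(\G(N),\xi)$, (\ref{trivial}) shows that for any set $\Sigma$ of irreducible representations,
\begin{equation}\label{upper}
\sum_{\sigma\in\Sigma}[S_{\uk}(\G(N)):\sigma]\dim\sigma[\chi]\ll d_0\,\mu(\Sigma).
\end{equation}
Apply Theorem \ref{count} to the characteristic function of the allowed $\sigma$. With (\ref{global}), (\ref{dictionary}) and (\ref{upper}) we get, for large $N$,
\begin{equation}\label{dim}
d_0N_*^{-\ve}\ll d_{\uk,N}(\chi)\ll d_0.
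\end{equation}

\section{Proofs of the main theorems}

\subsection{Two facts on integers}
Put $Y=(\log N)^{1.1\log\log\log N}$. By Wigert's bound for the divisor function, if $N$ is large then
\begin{equation}\label{wigert}
\text{every integer $m\le Y$ has at most $(\log N)^{0.8}$ divisors.}
\end{equation}
It follows that $\Lambda(N)>Y$ for large $N$. Otherwise each $p^r\|N$ is at most $Y$, and the numbers $p^2+1$ are distinct divisors of $\Lambda(N)$. This gives $N\le Y^{(\log N)^{0.8}}$, which is false.

\begin{lem}\label{almostall}
Fix a small $\eta>0$. For $N\le x$, let $\mathcal P$ be the set of primes $p|N$ with $p>x^\eta$. As $x\to\infty$, all but $O(\sqrt\eta\,x)+o(x)$ integers $N\le x$ have the following properties: $N_*\le\log x$; $\prod_{p\in\mathcal P}p\ge x^{1-2\sqrt\eta}$; and for any divisors $n_p$ of $p^4-1$,
$$\lcm\{n_p:p\in\mathcal P\}\ge x^{-\eta}\prod_{p\in\mathcal P}n_p.$$
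\end{lem}
\begin{proof}
If $N_*>\log x$, then $N$ has a powerful divisor exceeding $\log x$. This happens for $o(x)$ integers. The logarithm of the $x^\eta$-smooth part of $N$ has mean $O(\eta\log x)$, so Markov's inequality gives the second property.

The number of $N$ for which $\gcd(p^4-1,q^4-1)>x^{\eta^3}$ for some distinct $p,q\in\mathcal P$ is at most
$$x\sum_{p\le x}\frac1p\sum_{\substack{m|p^4-1\\ m>x^{\eta^3}}}\ \sum_{\substack{x^\eta<q\le x\\ q^4\equiv1\ ({\rm mod}\ m)}}\frac1q\le x^{1+o(1)}(x^{-\eta}+x^{-\eta^3})=o(x).$$
There are fewer than $\eta^{-2}$ pairs in $\mathcal P$, so the last property follows.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}
Let $\mathcal S$ be the union of the genuine near equivalence classes containing some $\pi$ such that $\pi^{K(N)}$ has a good constituent. Apply Theorem \ref{count} to the characteristic function of the good $\sigma$. By (\ref{global}), (\ref{dictionary}) and (\ref{dim}), the number of $F$ belonging to $\mathcal S$ is $\gg N^{-\ve}d_0\gg N^{-\ve}d_{\uk,N}(\chi)$ for large $N$.

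If $\sigma$ is good, then $\Lambda(N)$ divides $c_0n(\sigma)$. By Proposition \ref{degree}, each of these $F$ has $[\Q_F:\Q]\gg\Lambda(N)^{1-\ve}$. Since $\ve$ is arbitrary and $\Lambda(N)\to\infty$, Theorem \ref{main} follows.

Parts (1), (2) and (4) of the corollary follow from $\Lambda(N)\ge N_*$, $\Lambda(p^r)>p^{r+1}$ and $\Lambda(N)>Y$. Part (3) follows from Lemma \ref{almostall} with $n_p=p^2+1$, on letting $\eta\to0$. \qed

\subsection{Proof of Theorem \ref{typical}}
By Proposition \ref{degree}, an eigenform of degree at most $A$ lies in the sum of the $\sigma$-isotypic spaces with $n(\sigma)\le C_\ve A^{1+\ve}$. So (\ref{upper}) and (\ref{dim}) give
\begin{equation}\label{P}
P_{\uk,N,\chi}(A)\ll N_*^\ve\,\mu\{\sigma:n(\sigma)\le C_\ve A^{1+\ve}\}.
\end{equation}

(1) We may assume $A\le N_*$. The product over $p^2|N$ of the $p$-parts of the $n(\sigma_p)$ is a divisor $m$ of $N_*$ with $m\le n(\sigma)$. By (\ref{m2}), a given value $m$ has probability $O(mN_*^{-1+\ve})$. Now sum over $m$ and use (\ref{P}).

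(2) If $N_*\ge Y^2$, apply (1). Otherwise, by (\ref{P}) it suffices to show that $\mu\{n(\sigma)\text{ divides }m\}\ll Y^{-3}$ for each $m\le Y$. If some $p\|N$ exceeds $Y^4$, this follows from (\ref{m1}). If not, there are at least $(\log N)^{0.9}$ primes $p\|N$, because the powerful part of $N$ is at most $N_*^2<Y^4$.

The left side of (\ref{m1}) can exceed $1/2$ only if one of $p-1$, $p+1$, $p^2+1$ is a bounded multiple of a divisor of $m$. By (\ref{wigert}) this holds for $O((\log N)^{0.8})$ primes. Since $\mu$ is a product measure, the probability is at most $2^{-(\log N)^{0.9}/2}\ll Y^{-3}$.

(3) Take $N$ as in Lemma \ref{almostall}. For $p\in\mathcal P$ we have $p\|N$, and $n(\sigma_p)$ divides $p^4-1$. Summing (\ref{m1}) over divisors of $p^4-1$ gives $\mu\{n(\sigma_p)\le p^{1-\eta}\}\ll_\eta p^{-\eta/2}$. So, outside a set of measure $O_\eta(x^{-\eta^2/2})$, we have $n(\sigma)\ge x^{1-4\sqrt\eta}$. Apply (\ref{P}) and let $\eta\to0$. \qed

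\section{Forms of odd weight}\label{oddsec}

In this section $k_1+k_2$ is odd. We prescribe local components whose Frobenius eigenvalues put square roots into $\Q_F$.

\begin{prop}\label{roots}
Let $S$ be a set of primes $p\|N$ with $p>B$ and $\chi_p(-1)=1$. Suppose that $M=\prod_{p\in S}p\le N^{1/25}$ and that $N$ is large. Then there is a genuine $F\in HE_{\uk}(\G(N),\chi)$, belonging to some $\pi\in\cA(N)$, such that for each $p\in S$ the field $\Q_F$ contains an element $\beta_p$ with $\beta_p^2/p$ a root of unity.
\end{prop}
\begin{proof}
For $p\in S$ choose a character $\theta$ of $\F_p^\times$ with $\theta^2\neq1$. The principal series of $G_p$ induced from $(\theta,\theta)$ has two irreducible constituents $\sigma^+$ and $\sigma^-$. They are induced from the representations $(\theta\circ\det)\otimes{\rm St}$ and $\theta\circ\det$ of the Siegel Levi subgroup. The element $-1$ acts trivially on both, and $H_p/\{\pm1\}$ has a free orbit on the Lagrangian planes. So $\sigma^\pm[\chi_p]\neq0$.

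Put $w_p(\sigma^\pm)=\pm1/\dim\sigma^\pm[\chi_p]$, and let $w_p$ vanish elsewhere. Then
$$\int w_p\,d\mu=\frac{(p-1)(\dim\sigma^+-\dim\sigma^-)}{|G_p|}=\frac1{p^4(p+1)}.$$
At the other primes dividing $N$, let $w_p$ be the characteristic function of the allowed representations. For $w=\prod_pw_p$ we get $\int w\,d\mu\gg N^{-1/5-\ve}$. By Theorem \ref{count} there is a genuine $\pi$ with $w(\pi^{K(N)})\neq0$. Then $\pi\in\cA(N)$ and $\pi^{K(N)}[\chi]\neq0$. After a twist, some $F\in HE_{\uk}(\G(N),\chi)$ belongs to $\pi$.

Let $p\in S$. The multiplicities of $\sigma^+$ and $\sigma^-$ in $\pi_p^{K(p)}$ differ. In particular one of them occurs. By \cite[Section 6]{MP}, $\pi_p$ is then a subquotient of a tame principal series $\chi_1\times\chi_2\rtimes\lambda$ with $\chi_1=\chi_2=\theta$ on $\Z_p^\times$. The $K(p)$-fixed space of this principal series is $\sigma^+\oplus\sigma^-$, so the principal series is reducible. As $\theta^2\neq1$, the reducibility criterion forces $\chi_1/\chi_2=|\cdot|^{\pm1}$. Thus $\pi_p$ is in group II of \cite[Table A.1]{RS}:
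$$\pi_p=\alpha\,{\rm St}_{GL_2}\rtimes\lambda\qquad\text{or}\qquad\pi_p=\alpha\,\mathbf 1_{GL_2}\rtimes\lambda.$$

The character $\kappa=\alpha\lambda$ is determined by $\pi_p$, and $\kappa^2$ is its central character. The normalizing factor in this induction is $|\det A/\nu|^{3/2}$ on $\diag(A,\nu\,{}^tA^{-1})$. So $\gamma\in\Aut(\C)$ replaces $(\alpha,\lambda)$ by $(\epsilon\,{}^\gamma\alpha,\epsilon\,{}^\gamma\lambda)$ for one and the same character $\epsilon$ with $\epsilon^2=1$. It therefore replaces $\kappa$ by ${}^\gamma\kappa$.

The $L$-packet of $\pi_p$ is a singleton. By (a) and (b), $\Aut(\C/\Q_F)$ fixes $\pi_p$, and hence $\kappa(p)\in\Q_F$. Finally $\kappa(p)^2$ is a root of unity times the odd power $p^{\pm(k_1+k_2-6)}$. We obtain $\beta_p$ by multiplying $\kappa(p)$ by an integral power of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
If $\Lambda(N)\ge N^{1/200}$, both parts follow from Theorem \ref{main}. Otherwise all primes dividing $N$ are below $N^{1/400}$, and the powerful part of $N$ is below $N^{1/100}$. By the hypothesis on $\chi$, we can choose $S$ in Proposition \ref{roots} with $N^{1/30}\le M\le N^{1/25}$. Let $F$ be the resulting form, and put $n=[\Q_F:\Q]$.

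(1) By Theorem \ref{main} we may assume $\Lambda(N)<\exp(\sqrt{\log N})$. Then $|S|\ge\frac1{30}\sqrt{\log N}$. Adjoin to $\Q_F$ a square root of a generator of its group of roots of unity. The resulting field has degree at most $2n$, and it contains $\sqrt p$ for all $p\in S$. Hence $n\ge2^{|S|-1}$.

(2) Here implied constants may depend on $\uk$, and we may assume $n\le N$. Put $m=k_1+k_2-3$ and $\beta=\prod_{p\in S}\beta_p$. For a prime $q\nmid N$ put
$$t(q)={\rm Tr}_{\Q_F/\Q}(\beta\lambda_F(q)).$$
The number $\lambda_F(q)$ is an algebraic integer \cite[Theorem 1.2]{SS}, and $\beta$ lies in every prime ideal dividing $M$. So $t(q)\in M\Z$.

Let $\Pi$ be the parameter of $F$. Each embedding $\gamma$ of $\Q_F$ gives a conjugate $\Pi_\gamma$. These are pairwise distinct. Indeed, $\Pi$ has no self-twist, so it determines $\omega$, and hence all the generators of $\Q_F$. They are everywhere tempered \cite{Ca}, their central characters have finite order, and their conductors are $O(N^4)$ by Lemma \ref{slopes}. Let $b_\gamma(q)$ be the trace of the Satake parameter of $\Pi_\gamma$ at $q$. Then
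$$t(q)=M^{1/2}q^{m/2}\sum_\gamma u_\gamma b_\gamma(q),\qquad|b_\gamma(q)|\le4,$$
where $u_\gamma=\gamma(\beta)/M^{1/2}$ has absolute value $1$. Under GRH, the prime number theorem for $L(s,\Pi_\gamma\times\Pi_{\gamma'}^\vee)$ \cite[Theorem 5.15]{IK} gives
$$\sum_{q\le x,\ q\nmid N}\Big|\sum_\gamma u_\gamma b_\gamma(q)\Big|^2\log q=nx+O\big(n^2x^{1/2}\log^2(Nx)\big).$$
This is positive for $x=n^2(\log N)^5$ and large $N$. So $t(q)\neq0$ for some $q\le x$, and
$$M\le|t(q)|\le4nM^{1/2}x^{m/2}.$$
Therefore $n^{m+1}\gg N^{1/60}(\log N)^{-5m/2}$, which implies the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} J. Arthur and L. Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, 1989.

\bibitem{AGIKMS} H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'inguez and S. W. Shin, \emph{Local intertwining relations and co-tempered $A$-parameters of classical groups}, arXiv:2410.13504.

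\bibitem{Be} J. Bernstein, \emph{All reductive $p$-adic groups are tame}, Funct. Anal. Appl. 8 (1974).

\bibitem{Bi} J. Binder, \emph{Fields of rationality of cusp forms}, Israel J. Math. 222 (2017).

\bibitem{Bro} K. S. Brown, \emph{Complete Euler characteristics and fixed-point theory}, J. Pure Appl. Algebra 24 (1982).

\bibitem{Bru} A. Brumer, \emph{The rank of $J_0(N)$}, Ast\'erisque 228 (1995).

\bibitem{Ca} A. Caraiani, \emph{Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. 161 (2012).

\bibitem{Cl} L. Clozel, \emph{Motifs et formes automorphes: applications du principe de fonctorialit\'e}, in Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990.

\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).

\bibitem{GT} W. T. Gan and S. Takeda, \emph{The local Langlands conjecture for $GSp(4)$}, Ann. of Math. 173 (2011).

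\bibitem{Ga} R. Ganapathy, \emph{The local Langlands correspondence for $GSp_4$ over local function fields}, Amer. J. Math. 137 (2015).

\bibitem{GeT} T. Gee and O. Ta\"ibi, \emph{Arthur's multiplicity formula for $GSp_4$ and restriction to $Sp_4$}, J. \'Ec. polytech. Math. 6 (2019).

\bibitem{Ge} T. Gelander, \emph{Homotopy type and volume of locally symmetric manifolds}, Duke Math. J. 124 (2004).

\bibitem{HD} C. Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.

\bibitem{Hor} I. Horozov, \emph{Euler characteristics of arithmetic groups}, Math. Res. Lett. 12 (2005).

\bibitem{Ho} R. Howe, \emph{Kirillov theory for compact $p$-adic groups}, Pacific J. Math. 73 (1977).

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, AMS Colloq. Publ. 53, 2004.

\bibitem{JZ} A. Jaikin-Zapirain, \emph{Zeta function of representations of compact $p$-adic analytic groups}, J. Amer. Math. Soc. 19 (2006).

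\bibitem{KS} H. H. Kim and F. Shahidi, \emph{Functorial products for $GL_2\times GL_3$ and the symmetric cube for $GL_2$}, Ann. of Math. 155 (2002).

\bibitem{KWY0} H. H. Kim, S. Wakatsuki and T. Yamauchi, \emph{An equidistribution theorem for holomorphic Siegel modular forms for $GSp_4$ and its applications}, arXiv:1604.02036.

\bibitem{KWY} H. H. Kim, S. Wakatsuki and T. Yamauchi, \emph{Equidistribution theorems for holomorphic Siegel modular forms for $GSp_4$; Hecke fields and $n$-level density}, arXiv:1802.09970.

\bibitem{Ma} K. Martin, \emph{Local conductor bounds for modular abelian varieties}, arXiv:2302.13127.

\bibitem{MP} A. Moy and G. Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. 71 (1996).

\bibitem{RS} B. Roberts and R. Schmidt, \emph{Local newforms for $GSp(4)$}, Lecture Notes in Math. 1918, 2007.

\bibitem{SS} K. Sakugawa and S. Sugiyama, \emph{Integrality of Hecke eigenvalues and the growth of Hecke fields}, arXiv:2401.11716.

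\bibitem{Sch} R. Schmidt, \emph{Paramodular forms in CAP representations of $GSp(4)$}, Acta Arith. 194 (2020).

\bibitem{Se} J.-P. Serre, \emph{R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. 10 (1997).

\bibitem{ST} S. W. Shin and N. Templier, \emph{On fields of rationality for automorphic representations}, Compos. Math. 150 (2014).

\bibitem{Ta} R. Taylor, \emph{On the $l$-adic cohomology of Siegel threefolds}, Invent. Math. 114 (1993).

\bibitem{We} J. Weinstein, \emph{Hilbert modular forms with prescribed ramification}, Int. Math. Res. Not. (2009).

\end{thebibliography}

\end{document}
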